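\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\jh}{\hat\jmath}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The exact rate of approximation of the Jacobi ensemble\\ by roots of Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the maximal distance between the ordered eigenvalues with density
$$c\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^n(2-\lambda_i)^a(2+\lambda_i)^bI_{(-2,2)}(\lambda_i)$$
and the roots of the associated Jacobi polynomial. We prove an exponential bound with absolute constants for all $n\ge2$, $a,b>-1$ and $\beta>0$. It gives the exact order of the expected distance, uniformly in all four parameters, as soon as $n$ and $\beta n$ exceed an absolute constant. This covers hard edges, soft edges and the transition between them, from high temperature to the freezing limit. The proof rests on an integration by parts identity for a single ordered eigenvalue. We also give an application to multivariate $F$-matrices.
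\end{abstract}

\section{Introduction}

Among the classical ensembles of random matrix theory, the Jacobi ensemble
\begin{equation}\label{dens}
f(\lambda)=c\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^n(2-\lambda_i)^a(2+\lambda_i)^bI_{(-2,2)}(\lambda_i)\qquad(a,b>-1,\ \beta>0)
\end{equation}
has the most parameters, and it contains the Hermite and Laguerre ensembles as limits. For $\beta=1$ it occurs in the multivariate analysis of variance [see Muirhead (1982)], and Killip and Nenciu (2004) gave a tridiagonal model for every $\beta$. Put
\begin{gather*}
A=\frac{2a+2}{\beta},\qquad B=\frac{2b+2}{\beta},\qquad N=2n+A+B-1,\\
w=\Big\{\frac{n(n+A)(n+B)}{N^3}\Big\}^{1/2},\qquad \gamma=\frac{A+B+1}{N}.
\end{gather*}
Let $\lambda_1^{(n)}\le\dots\le\lambda_n^{(n)}$ be the eigenvalues, let $x_1^{(n)}<\dots<x_n^{(n)}$ be the roots of the Jacobi polynomial $P_n^{(A-1,B-1)}(x/2)$, and define
$$Z_n=\max_{1\le j\le n}|\lambda_j^{(n)}-x_j^{(n)}|.$$
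The roots occupy an interval whose length is of order $w$. Following work of Dette and Imhof (2007) on the other two ensembles, Dette and Nagel (2009) showed that $Z_n$ is at most of order $\{\log n/(a+b+2)\}^{1/4}$. Huang and Harrow (2022) replaced the exponent $1/4$ by $1/2$. To our knowledge this is the best bound available for all parameters. Both proofs estimate the norm of a perturbation of the tridiagonal model.

Finer results are known in particular regimes. For fixed $\beta$ and a fixed potential on the line, Bourgade, Erd\H os and Yau (2014) proved rigidity up to factors $n^\varepsilon$, and Bourgade, Mody and Pain (2022) reached the scale $\log n/n$ in the bulk. For $\beta=2$, Claeys, Fahs, Lambert and Webb (2021) found the leading constant, and Dai and Lu (2025) treated the Jacobi weight. Dworaczek Guera, Lambert and Peilen (2026) obtained local laws in the bulk for a fixed potential and $\beta\to0$. Edge limits of \eqref{dens} are due to Holcomb and Moreno Flores (2012), and Gaussian limits for fixed $n$ and large parameters to Hermann and Voit (2021).

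In this paper we determine the order of $Z_n$ uniformly in $n,a,b$ and $\beta$. For $\beta\ge1$ and $n$ larger than an absolute constant, the result reads
\begin{equation}\label{simple}
E[Z_n]\asymp\frac{w}{\sqrt\beta}\Big(\frac{\log n}{n}+\frac{\gamma^{4/3}}{n^{2/3}}\Big)\qquad\text{for all }a,b>-1.
\end{equation}
Here and below, $c$, $C$ and the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute. Section 2 contains exponential bounds for each eigenvalue and for $Z_n$, with no restriction on the parameters. In Section 3 we prove the matching lower bound whenever $\min\{n,\beta n\}$ exceeds an absolute constant. For smaller $\beta n$ we claim only the upper bound; at that threshold the error is already at least of the order $w$ of the whole spectrum. Leading constants are not identified. Section 4 treats spectral distributions and $F$-matrices, and the auxiliary results are proved in an appendix.

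We use no matrix model. The starting point is the integration by parts behind the loop equations [Johansson (1998)], which we apply to the Wronskian of the characteristic polynomial and the Jacobi function of the second kind. The resulting identity for one eigenvalue has coefficients that can be bounded for \emph{every} configuration, so no local law is needed. Tail bounds then follow as in Stein's method for concentration [Chatterjee (2007)].

\section{Strong approximation for arbitrary parameters}

Let $n\ge2$. We work with $y_j=\lambda_j^{(n)}/2$, $x_j=x_j^{(n)}/2$ and $Z=Z_n/2$, and we write $\jh=\min\{j,n+1-j\}$. The reflection $y\mapsto-y$ exchanges $A$ and $B$, so statements about the right edge have mirror images, which we use freely. Put
$$\sigma(x)=1-x^2,\qquad\tau(x)=B-A-(A+B)x,\qquad \cL p=\sigma p''+\tau p'+n(n+A+B-1)p.$$
The polynomial $Q(z)=\prod(z-x_j)$ satisfies $\cL Q=0$ [Szeg\"o (1975), Section 4.2]. With $N_0=\frac12\sqrt{N^2-1}$ define
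$$\Delta(x)=\tfrac12(A-1)^2(1+x)+\tfrac12(B-1)^2(1-x)-N_0^2\sigma(x).$$
By Lemma A.1 this quadratic has roots $-1\le x_-<x_+\le1$. Let
$$\rho=\frac{\sqrt{-\Delta}}{\pi\sigma}I_{(x_-,x_+)},\qquad\Psi(x)=\int_{-\infty}^x\rho,\qquad M_+(x)=\int_x^\infty\rho,\qquad M=\min\{\Psi,M_+\}.$$
Then $\Psi(x_j)=j+O(1)$, so that $X_j=\Psi(y_j)-\Psi(x_j)$ is the displacement of the $j$th eigenvalue in units of the local spacing.

\medskip
{\bf Theorem 2.1.} {\it For all $n\ge2$, $a,b>-1$, $\beta>0$ and $1\le j\le n$,
$$P(|X_j|>t)\le2\exp\Big\{-\frac{c\,\beta t^2}{\log(2\jh+t)}\Big\}\qquad\text{whenever}\quad t\ge\frac C\beta\log\big(2\min\{\jh,n/\jh\}\big).$$}

{\bf Proof.} Put $D_i=\tau(y_i)+2\sigma(y_i)\sum_{l\ne i}(y_i-y_l)^{-1}$. The variables $u_i=\artanh y_i$ have a density proportional to $e^{-\beta H/2}$ on $\{u_1<\dots<u_n\}$, where
\begin{equation}\label{H}
H=-2\sum_{i<l}\log\sinh(u_l-u_i)+\sum_i\{(N-1)\log\cosh u_i+(A-B)u_i\},
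\end{equation}
and $\partial H/\partial u_i=-D_i$. This density is log-concave and vanishes on the boundary. For every bounded, locally Lipschitz field $V$ with bounded divergence, integration by parts therefore gives
\begin{equation}\label{ibp}
E\Big[\sum_iV_iD_i\Big]=-\frac2\beta E[\dv V],\qquad \dv V:=\sum_i\sigma(y_i)\frac{\partial V_i}{\partial y_i}.
\end{equation}
If $p(z)=\prod(z-y_i)$, then $\cL p$ has degree less than $n$ and equals $p'(y_i)D_i$ at $y_i$. Hence
\begin{equation}\label{res}
\frac{\cL p(z)}{p(z)}=\sum_i\frac{D_i}{z-y_i}.
\end{equation}

Continue $\omega(x)=(1-x)^{A-1}(1+x)^{B-1}$ analytically to the upper half-plane $\HH$, and put
$$\Gamma(z)=\int_{-1}^1\frac{Q(y)\omega(y)}{z-y}\,dy,\qquad q=\frac\Gamma\omega,\qquad\Phi(x)=n+1+\frac1\pi\arg\Gamma(x+\ii0).$$
The function of the second kind $q$ satisfies $\cL q=0$ [Szeg\"o (1975), Section 4.61], and $\Phi$ is the classical non-oscillatory phase function [see e.g.\ Bremer and Yang (2018)]. Lemma A.1 fixes the branch and shows that $\Phi(x_j)=j$, $\Phi'\ge\rho$, and $-q'/q=\int(z-y)^{-1}d\nu_0(y)$ for a positive measure $\nu_0$ on $[-1,1]$ of mass $N-n$. With $\nu=\nu_0+\sum\delta_{y_i}$ define
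\begin{equation}\label{K}
S=\frac{p'}p-\frac{q'}q=\int\frac{d\nu(y)}{z-y},\qquad K=\sigma S=-Nz-\int y\,d\nu+\int\frac{\sigma(y)\,d\nu(y)}{z-y}.
\end{equation}
Both functions have negative imaginary part in $\HH$.

The Wronskian $U=\sigma\omega(p'q-pq')=Kp\,\Gamma$ satisfies $U'=\omega q\,\cL p$. By \eqref{res},
$$\frac{U'(z)}{U(z)}=\sum_i\frac{D_i}{(z-y_i)K(z)}.$$
We integrate this along the ray $z=y_j+\ii\eta$, $\eta>0$. As $\eta\to\infty$, the argument $\arg K+\arg p+\arg\Gamma$ of $U$ tends to $-\frac\pi2+\frac{n\pi}2-\frac{(n+1)\pi}2=-\pi$. As $\eta\to0$, it tends to
$$-\tfrac\pi2+\big\{\tfrac\pi2+(n-j)\pi\big\}-\pi\{n+1-\Phi(y_j)\}=\pi\{\Phi(y_j)-j-1\}.$$
This yields the basic identity
\begin{equation}\label{id}
\pi\{\Phi(y_j)-j\}=-\sum_iv_iD_i,\qquad v_i=\int_0^\infty\re\frac{1}{(z-y_i)K(z)}\,d\eta\quad(z=y_j+\ii\eta).
\end{equation}

Let $g$ vanish on $(-\infty,t]$, equal $1$ on $[t+\varepsilon,\infty)$ and be linear in between, where $t,\varepsilon>0$. Let $\chi\ge0$ be smooth, nonincreasing and zero near $1$. By Lemma A.3(a) we may apply \eqref{ibp} to $V=g(X_j)\chi(y_j)v$, and the term containing $\chi'$ is nonpositive because $v_j>0$. Letting $\chi\uparrow1$ we obtain
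$$\pi E\big[\{\Phi(y_j)-j\}g(X_j)\big]\le\frac2\beta E\big[\sigma(y_j)\rho(y_j)v_j\,g'(X_j)+g(X_j)\dv v\big].$$
On $\{X_j>0\}$ we have $\Phi(y_j)-j\ge X_j$ and $M(y_j)\le\jh+X_j$. By Lemma A.3(c) we also have $\dv v\lesssim\log(2\min\{\jh,n/\jh\})$ there. The last term can thus be absorbed on the left if $t\ge t_0:=C\beta^{-1}\log(2\min\{\jh,n/\jh\})$, and Lemma A.3(b) gives
$$t\,P(X_j>t+\varepsilon)\le\frac{C\log(2\jh+t+\varepsilon)}{\beta\varepsilon}\,P(t<X_j\le t+\varepsilon).$$
Iterating and letting $\varepsilon\to0$, we find $P(X_j>t)\le\exp\{-c\beta\int_{t_0}^ts\,ds/\log(2\jh+s)\}$. For $t\ge2t_0$ this is the required bound for the upper tail. The lower tail follows by reflection. \hfill$\Box$

\medskip
We turn to the maximal deviation. For $L\ge1$ define
\begin{gather*}
G=\Big\{\frac{(L+\log n)\log n}{\beta}\Big\}^{1/2}+\frac1\beta,\qquad\mu=\frac{L+\log(2+\min\{n,1/\beta\})}{\beta},\\
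\cE=\begin{cases}w\gamma^{4/3}n^{-2/3}(\mu^{1/2}+\mu^{2/3})&\text{if }\mu\le n,\\ w(\mu/n)^{1/2}+\mu/N&\text{if }\mu>n,\end{cases}\qquad\quad R_L=\frac{wG}{n}+\min\{\gamma^2,\cE\}.
\end{gather*}
The first term of $R_L$ comes from the bulk and the second from the edges. Note that $n/N\lesssim w\le1$, and that $w\asymp1$ if $\gamma\le1/2$. Hence the two expressions for $\cE$ give comparable values of $\min\{\gamma^2,\cE\}$ when $\mu\asymp n$, and $R_{sL}\lesssim sR_L$ for $s\ge1$.

\medskip
{\bf Theorem 2.2.} {\it For all $n\ge2$, $a,b>-1$, $\beta>0$ and $L\ge1$,
$$P(Z_n>CR_L)\le e^{-L}.$$
If $\mu>n$, then also $P(Z_n>C\cE)\le e^{-L}$.}

{\bf Proof.} We may discard a bounded number of events of probability $e^{-L}$, since this changes only $C$. We use the quantities $W,\sigma_*,\gamma_+$ of Lemma A.2 and the function
\begin{equation}\label{r}
r(s)=\gamma^{4/3}(s/n)^{2/3}+(s/n)^2\le\gamma^2+2(s/n)^2.
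\end{equation}

{\it Step 1: reduction to the extreme eigenvalues.} Put
$$s_j=C_2\Big[\Big\{\frac{(L+\log2\jh)\log2\jh}{\beta}\Big\}^{1/2}+\frac{\log(2\min\{\jh,n/\jh\})}{\beta}\Big]\lesssim\frac{nG}{\jh},$$
and call $j$ \emph{good} if $s_j\le\jh/10$. For large $C_2$, Theorem 2.1 gives $P(|X_j|>s_j)\le e^{-L}/(4\jh^2)$ for good $j$. So we may assume that $|X_j|\le s_j$ for all good $j$.

Suppose that $\mu\le n$, so that $\beta\mu=L+\log(2+1/\beta)$. Let $m=C_3\mu$ and $\bar m=\max\{m,1\}$. Then $\sqrt{L/\beta}\,\log2\bar m\lesssim\sqrt{\mu\bar m}$ and $\beta^{-1}\log2\bar m\lesssim\mu\log C_3$. Moreover $\log2\jh\lesssim(\jh/\bar m)^{1/4}\log2\bar m$ for $\jh\ge\bar m$. For large $C_3$ it follows that
\begin{equation}\label{sj}
s_j\le\tfrac1{10}\,m^{1/2}(\bar m\jh)^{1/4}\qquad(\jh\ge m).
\end{equation}
In particular these indices are good.

Return to general $\mu$, and let $k_0\ge1$ be the least integer such that every $j$ with $\jh\ge k_0$ is good. If $k_0\ge2$, then $k_0^2\lesssim nG$; if in addition $\mu\le n$, then $m>1$ and $k_0\le2m$. Together with \eqref{r} and \eqref{sj}, this shows that
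\begin{equation}\label{two}
w\,r(\jh)\,s_j/\jh\lesssim R_L\quad(j\text{ good}),\qquad\quad w\,r(k_0)\lesssim R_L\quad(k_0\ge2).
\end{equation}
Indeed, both expressions are always $\lesssim wG/n+w\gamma^2$, and they are $\lesssim wG/n+\cE$ if $\mu\le n$.

Call the index $n$ exceptional if $A<1$, and the index $1$ if $B<1$. For all other indices, $\jh/5\le M(x_j)\le\jh$ by \eqref{count}. If such an index is good, then $M\asymp\jh$ between $x_j$ and $y_j$, and Lemma A.2(b) gives $|y_j-x_j|\lesssim wr(\jh)s_j/\jh$.

If $k_0=1$, only the exceptional indices remain. Let $A<1$. Since $y_n\ge y_{n-1}$, Lemma A.2(c) shows that $1-y_n$ and $1-x_n$ are $\lesssim w/n^2\asymp1/(nN)$. (This is trivial if $n=2$ and $B<1$.) By Lemma A.5,
$$|y_n-x_n|\lesssim\Big\{\frac1{nN}\cdot\frac{n+L}{\beta N}\Big\}^{1/2}\lesssim\frac{wG}n,$$
and so $Z\lesssim R_L$.

If $k_0\ge2$, we compare the indices with $\jh<k_0$ to the indices $k_0$ and $n+1-k_0$. (If $k_0>n/2$, we use $wr(k_0)\gtrsim W$ instead.) By Lemma A.2(b), (c) and \eqref{two},
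$$Z\lesssim R_L+Y,\qquad Y=\max\{0,\ y_n-x_+,\ x_--y_1\}.$$
We always have $Y\le\max\{1-x_+,1+x_-\}\lesssim\gamma^2$. For a small constant $c_0$, it remains to prove that $Y\lesssim\cE$ if $m>1$ and $\mu\le c_0n$, and that $Z,Y\lesssim w(\mu/n)^{1/2}+\mu/N$ if $\mu\ge c_0n$.

{\it Step 2: $m>1$ and $\mu\le c_0n$.} Let $k=\lceil m\rceil$. We choose a large constant $\Lambda$, then a small $c_1$, and then $c_0$. If $k\ge c_1n\gamma_+$, then $\gamma_+\le1/2$ and $1-x_+\le2W\gamma_+^2\lesssim\cE$. Otherwise put
$$d=W\gamma_+^{4/3}(k/n)^{2/3}\lesssim\cE,\qquad x_*=x_++\Lambda d,$$
so that $\Lambda d\le W\gamma_+^2/2$. By \eqref{sj} and \eqref{count} we have $y_{n-k}<x_+$ and $M_+(y_{n+1-l})\ge l-Ck^{3/4}l^{1/4}$ for $k<l\le n$. (If $n+1-l<k$, compare with $y_k$.) Therefore
$$\#\{i\le n-k:y_i>y\}\le M_+(y)+Ck^{3/4}\{k+M_+(y)\}^{1/4}.$$
Integrate against $(x_*-y)^{-2}dy$ over $y<x_+$ and use Lemma A.2(d). This gives
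$$\sum_{i\le n-k}\frac1{x_*-y_i}-\int\frac{\rho(y)\,dy}{x_*-y}\le\frac{Ck}{d}\int_0^\infty\frac{(1+t)^{3/8}}{(\Lambda+t)^2}\,dt\le\frac{Ck}d,$$
with $C$ independent of $\Lambda\ge1$. By \eqref{force} and Lemma A.2(d),
$$\frac{\tau(x_*)}{2\sigma(x_*)}+\sum_{i\le n-k}\frac1{x_*-y_i}\le(C-c\sqrt\Lambda)\frac kd.$$
For large $\Lambda$, Lemma A.4 (with $m=k$) shows that $y_n\le x_*+7d$ outside an event of probability $e^{-L}$. The left edge is symmetric.

{\it Step 3: $\mu\ge c_0n$.} The claim is trivial if $A+B\le n$, so let $A+B\asymp N$. Put
$$m=\mu/c_0,\quad d=C_4\{(m\sigma_*/N)^{1/2}+m/N\},\quad x_0=\frac{B-A}{A+B},\quad x_*=x_0+2d.$$
If $x_*+2d\ge1$, then $y_n\le x_0+4d$. Otherwise $2d\le\sigma(x_*)\lesssim\sigma_*+d$ and $\tau(x_*)=-2(A+B)d$. For large $C_4$, Lemma A.4 then applies with $k=n$ and gives $y_n\le x_0+9d$ outside an event of probability $e^{-L}$. Likewise $y_1\ge x_0-9d$. The roots lie within $Cw$ of $x_\pm$, and their mean $(B-A)/(N-1)$ lies within $Cn/N\lesssim w$ of $x_0$. Since $w\lesssim d\asymp w(\mu/n)^{1/2}+\mu/N$, the proof is complete. \hfill$\Box$

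\medskip
Because $w\le\sqrt{n/N}$, Theorem 2.2 shows in both cases that, with probability at least $1-e^{-L}$,
$$Z_n\lesssim\Big\{\frac{L+\log n}{a+b+2+\beta n}\Big\}^{1/2}.$$
Even this crude consequence contains the bound of Huang and Harrow (2022). The choice $L=2\log n$ and the Borel--Cantelli lemma give the strong approximation.

\medskip
{\bf Corollary 2.3.} {\it For arbitrary sequences $a_n,b_n>-1$ and $\beta_n>0$, almost surely $Z_n\le CR_{2\log n}$ for all large $n$. In particular, if $\inf\beta_n>0$, then almost surely
$$Z_n=O\Big(w_n\frac{\log n}n+w_n\gamma_n^{4/3}\Big(\frac{\log n}n\Big)^{2/3}\Big),$$
where $w_n,\gamma_n\le1$ and the constant depends only on $\inf\beta_n$.}

\section{The exact order of the error}

In this section $L=1$.

\medskip
{\bf Theorem 3.1.} {\it There is an absolute constant $C_0$ such that, for all $a,b>-1$ and all $n,\beta$ with $\min\{n,\beta n\}\ge C_0$,
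\begin{equation}\label{exact}
E[Z_n]\asymp\frac{w}{n\beta}+\frac{w\log n}{n\sqrt\beta}+\min\{\gamma^2,\cE\}.
\end{equation}}

{\bf Proof.} The right side is comparable to $R_1$. Since $R_L\lesssim LR_1$, Theorem 2.2 gives $E[Z^3]\lesssim R_1^3$, and hence the upper bound. It remains to bound $E[Z]$ from below by the largest of the three terms.

We may assume $A\ge B$. By Lemma A.2, on the middle half of $[x_-,x_+]$ we have
\begin{equation}\label{bulk}
\rho\asymp\frac nw,\qquad\sigma\asymp\frac{Nw^2}n,\qquad\frac A{(1-y)^2}+\frac B{(1+y)^2}\lesssim\frac n{w^2}.
\end{equation}
Note also that $n\gamma\ge5$ implies $A\ge2$, and hence $\gamma_+\asymp\gamma$ and $x_n<x_+$.

{\it Case 1: the first term is largest.} By \eqref{ibp} and \eqref{res}, $\cL E[p]=0$. Thus $E[p]=Q$, which is the formula of Aomoto (1987). Comparing coefficients gives $E\sum y_i=\sum x_i$ and $E\sum(y_i^2-x_i^2)=\mathrm{Var}(\sum y_i)=:s^2$. Since $\sum D_i=-(N-1)\sum(y_i-x_i)$, formula \eqref{ibp} yields $(N-1)s^2=\frac2\beta E\sum\sigma(y_i)$. Hence, by \eqref{bulk},
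$$s^2=\frac{2\sum\sigma(x_i)}{\beta(N-1)+2}\gtrsim\frac{w^2}\beta.$$
On the other hand $s^2=E\sum(y_i-x_i)(y_i+x_i-2x_+)\lesssim nE[Z(w+Z)]$. With $R=w/(n\beta)\le w$ we have $E[Z^2]^2\le E[Z]E[Z^3]\lesssim w^2R\,E[Z]$. It follows that $R\lesssim E[Z]+(R\,E[Z])^{1/2}$, so $E[Z]\gtrsim R$.

{\it Case 2: the second term is largest.} Then $\beta\ge(\log n)^{-2}$. For a small $\varepsilon>0$ put
$$\delta=\frac{\varepsilon w\log n}{n\sqrt\beta},\qquad\cA=\{Z\le\delta\},\qquad d_0=wn^{-1/2},\qquad d_1=wn^{-1/4},$$
so that $\delta\le d_0$. Choose at least $cn^{1/4}$ roots $x_j$ in the middle quarter of $[x_-,x_+]$ at mutual distances at least $4d_1$. For each of them let
$$\phi(y)=t\log_+(d_1/\hat y),\qquad\hat y=\max\{|y-x_j|,d_0\},\qquad t=12\delta/\log n.$$
This function equals $3\delta$ for $|y-x_j|\le d_0$, and its Lipschitz constant is $t/d_0\le1/2$.

On $\cA$, at most $Cns/w$ eigenvalues have $\hat y_i\le s$, for every $s\ge d_0$. For $\hat y\ge\hat y'$, the difference quotient of $\phi$ at $y,y'$ is $O(t\{1+\log(\hat y/\hat y')\}/\hat y)$, and it vanishes if $\hat y'\ge d_1$. Summing over dyadic ranges of $\hat y$ and $\hat y'$ and using \eqref{bulk}, we see that the quantity $\cQ$ of Lemma A.6 satisfies on $\cA$
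$$\cQ\lesssim\beta t^2\frac{n^2}{w^2}\log n+\beta t^2\frac{n^2d_1}{w^3}+\frac{t^2n}{wd_0}\lesssim\varepsilon^2\log n.$$
The images of $\cA$ under all the maps $y\mapsto y\pm\phi(y)$ are disjoint, because each map moves its own $y_j$ by $\pm3\delta$ and fixes the other chosen coordinates. Lemma A.6 gives $cn^{1/4-C\varepsilon^2}P(\cA)\le1$. Hence $P(\cA)\le1/2$ and $E[Z]\ge\delta/2$.

{\it Case 3: the third term is largest and $\beta\le\beta_0$.} We choose a small $\varepsilon$, then a small $\beta_0$, and then $C_0$. In this case $n\gamma\gtrsim1/\beta$. This is clear if $\gamma\ge1/2$, and otherwise it follows from $\gamma^2\gtrsim1/(n\beta)$. Put
$$k=\lceil\varepsilon\min\{\mu,n\gamma_+\}\rceil\gtrsim\varepsilon/\beta,\qquad d=W\gamma_+^{4/3}(k/n)^{2/3}.$$
If $\mu>n$, $\gamma\ge1/2$ and $\varepsilon\min\{1,\cE\}\ge W$, put $d=\varepsilon\min\{1,\cE\}$ instead. In every case $d\ge c(\varepsilon)\min\{\gamma^2,\cE\}$, and the $k$ largest roots lie in $[x_+-C_5d,x_+]$.

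Let $s=2(C_5+2)d$ and $x'=x_++2d+s$. For small $\varepsilon$ we have $x'\le(1+x_+)/2$, and
\begin{equation}\label{cost}
d\sqrt{\Delta(x')}/\sigma(x')\lesssim\varepsilon\mu.
\end{equation}
For the first choice of $d$ this is Lemma A.2(d). For the second, the left side is $\lesssim Nd^2/(\sigma_*+d)$, while $d\lesssim\varepsilon\{(\mu\sigma_*/N)^{1/2}+\mu/N\}$.

Let $\cA=\{Z\le d,\ y_{n+1-k}\ge(x_-+x_+)/2\}$. By Theorem 2.1 with $j=n-\lceil2\varepsilon n\rceil$ and $t=\varepsilon n$, the second condition fails with probability at most $1/4$. Given a configuration in $\cA$ and an index $i>n-k$, move $y_i$ to $y_i+s$. It becomes the largest point, and none of its distances to the other points decreases. For $l\le n-k$, the logarithm of its distance to $y_l$ increases by at least $s/(x'-x_l)$. Moreover $(1-y)^a(1+y)^b$ is proportional to $\sigma(y)^{-1}\exp\{\beta\int^y\tau/(2\sigma)\}$, the function $\tau/\sigma$ is decreasing, and
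$$\sigma(y_i)/\sigma(y_i+s)\gtrsim w/(w+d)\gtrsim1/(\beta\mu).$$
So the density is multiplied by at least
$$\frac c{\beta\mu}\exp\Big\{\beta s\Big(\frac{\tau(x')}{2\sigma(x')}+\sum_{l\le n-k}\frac1{x'-x_l}\Big)\Big\}\ge\frac c{\beta\mu}\,e^{-C\varepsilon\beta\mu}.$$
Here we used \eqref{force}, \eqref{cost}, and the fact that the sum is at least $\int\rho(y)(x'-y)^{-1}dy-Ck/d$ by \eqref{count}.

After reordering, these $k$ maps preserve volume. Their images are disjoint, since moving the largest point back recovers both the configuration and $i$. Hence $P(\cA)\lesssim k^{-1}\beta\mu\,e^{C\varepsilon\beta\mu}$. As $\beta\mu=1+\log(2+1/\beta)$, this is at most $1/4$ for small $\varepsilon$ and $\beta_0$. Thus $E[Z]\ge d/2$.

{\it Case 4: the third term is largest and $\beta\ge\beta_0$.} Now $\cE\asymp w\gamma^{4/3}n^{-2/3}\beta^{-1/2}$, and comparison with the second term gives $n\gamma\gtrsim n^{3/4}$. Put $d=W\gamma_+^{4/3}n^{-2/3}$, $\delta=\varepsilon d/\sqrt\beta$ and $\cA=\{Z\le\delta\}$, with a new small $\varepsilon$. Let $\phi$ equal $3\delta$ for $|y-x_n|\le d$, vanish for $|y-x_n|\ge2d$, and be linear in between.

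By Lemma A.2(d), on $\cA$ at most $Ct^{3/2}$ eigenvalues lie within $td$ of $x_n$, for $t\ge1$. By Lemma A.2(a), on the support of $\phi$
$$\frac A{(1-y)^2}+\frac B{(1+y)^2}\lesssim\frac n{w^2\gamma_+^3}\lesssim\frac1{d^2}.$$
Hence $\cQ\lesssim(1+\beta)\delta^2/d^2\lesssim\varepsilon^2$ on $\cA$. The set $\cA$ and its two images are disjoint, so Lemma A.6 gives $P(\cA)\le1/2$. Thus $E[Z]\ge\delta/2$. \hfill$\Box$

\medskip
{\bf Example 3.2.} For $\beta\ge1$ we have $\mu\asymp1/\beta$ and $\cE\lesssim\gamma^2$, so \eqref{exact} reduces to \eqref{simple}. For fixed $\beta$, the expected error is of order $\log n/n$ as long as $a+b\lesssim(n\log n)^{3/4}$. Beyond this point the extreme eigenvalues dominate.

\medskip
{\bf Example 3.3.} Dette and Nagel (2009) simulate two cases. For $a=b=3n$ and $\beta=2$ we obtain $E[Z_n]\asymp n^{-2/3}$. For $a=b=\sqrt n$ and $\beta=2n$ we obtain $E[Z_n]\asymp n^{-3/2}\log n$. The bound of Huang and Harrow (2022) gives $n^{-1/2}\sqrt{\log n}$ and $n^{-1/4}\sqrt{\log n}$, respectively.

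\section{An application to spectral distributions and $F$-matrices}

Let $F_n^J$ and $F_n^P$ be the empirical distribution functions of the eigenvalues and of the roots.

\medskip
{\bf Theorem 4.1.} {\it For arbitrary sequences $a_n,b_n>-1$ and $\beta_n>0$, almost surely for all large $n$,
$$\sup_\xi|F_n^J(\xi)-F_n^P(\xi)|\le\frac Cn\Big(1+\frac{\log n}{\sqrt{\beta_n}}+\frac{\log n}{\beta_n}\Big).$$}

{\bf Proof.} Let $t=C(\beta_n^{-1/2}+\beta_n^{-1})\log n$; we may assume $t\le n$. By Theorem 2.1, $\max|X_j|\le t$ with probability at least $1-n^{-2}$. On this event Lemma A.1(c) shows that $y_j\le x_i$ implies $j\le i+t+1$, and that $y_j\ge x_i$ implies $j\ge i-t-1$. So the two counting functions differ by at most $t+2$, and the Borel--Cantelli lemma applies. \hfill$\Box$

\medskip
This distance is invariant under monotone changes of variable. Every limit law for the rescaled roots therefore passes to the eigenvalues when $n\beta_n/\log n\to\infty$, whatever the scaling [compare Dette and Nagel (2009), Theorem 3.1, and the limit laws of Nagel (2014)].

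The eigenvalues of an $n\times n$ multivariate $F$-matrix with $n_1,n_2\ge n$ degrees of freedom are a monotone image of \eqref{dens} with $\beta=1$, $A=n_1-n+1$ and $B=n_2-n+1$ [Muirhead (1982)]. Their empirical distribution function is thus almost surely within $O(\log n/n)$ of that of the transformed roots, with no condition on the growth of $n_1$ and $n_2$.

\section{Appendix: auxiliary results}

Let $\Sigma$ be the branch of $\sqrt\Delta$ off $[x_-,x_+]$ with $\Sigma(z)\sim-N_0z$ at infinity.

\medskip
{\bf Lemma A.1.} {\it (a) The roots of $\Delta$ satisfy $-1\le x_-<x_+\le1$, and
\begin{equation}\label{Sig}
\frac{\Sigma(z)}{\sigma(z)}=\int\frac{\rho(y)\,dy}{z-y}+\frac{|A-1|}{2(z-1)}+\frac{|B-1|}{2(z+1)}.
\end{equation}
(b) The function $\Gamma$ continues analytically from $\HH$ across $(-1,1)$ and has no zero in $\HH\cup(-1,1)$. On $(-1,1)$, $\Phi$ increases from $1-\min\{B,1\}$ to $n+\min\{A,1\}$, and $\Phi(x_j)=j$. Moreover $-q'/q=\int(z-y)^{-1}d\nu_0(y)$, where $\nu_0=\Phi'dy+(A-1)_+\delta_1+(B-1)_+\delta_{-1}$ has mass $N-n$.

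(c) $\Phi'\ge\rho$ on $(-1,1)$, and $\int_{-1}^1(\Phi'-\rho)<3/5$.}

{\bf Proof.} (a) We have $\Delta(\pm1)\ge0$ and
\begin{equation}\label{Ds}
\frac{\Delta(z)}{\sigma(z)}=\frac{(A-1)^2}{2(1-z)}+\frac{(B-1)^2}{2(1+z)}-N_0^2.
\end{equation}
The infimum of this function on $(-1,1)$ is $\frac14(|A-1|+|B-1|)^2-N_0^2$. It is negative because $2N_0>N-1\ge A+B+2$. Formula \eqref{Sig} is Cauchy's formula.

(b) By orthogonality, $Q\Gamma=\int Q^2\omega\,(z-y)^{-1}dy$, which has negative imaginary part in $\HH$. We take $\arg\Gamma=\arg(Q\Gamma)-\sum\arg(z-x_l)$ with $\arg(Q\Gamma)\in(-\pi,0)$.

The differential equation continues $q$ across $(-1,1)$. There $\re q$ and $\im q=-\pi Q$ are solutions. They are independent, since $q\to0$ at infinity and so $q$ is not a multiple of $Q$. Hence $\Gamma$ and $\Phi'$ do not vanish on $(-1,1)$. At a point which is not a root and has exactly $j$ roots to its left, $j<\Phi<j+1$. Thus $\Phi(x_j)=j$ and $\Phi'>0$. As $z\to1$, $\arg(Q\Gamma)\to0$ if $A\ge1$, while $Q\Gamma$ is asymptotic to a positive multiple of $(z-1)^{A-1}$ if $A<1$. This gives $\Phi(1-)$, and $\Phi(-1+)$ follows by reflection.

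Extend $\Phi$ by $0$ on the left and by $n+1$ on the right. The bounded harmonic functions $\arg\Gamma$ and $-\int\arg(z-y)\,d\Phi(y)$ have the same boundary values. Hence $-\Gamma'/\Gamma=\int(z-y)^{-1}d\Phi(y)$, and adding $\omega'/\omega$ gives the formula for $-q'/q$.

(c) Let $T=-\sigma\{q'/q+\omega'/(2\omega)\}$. By (b), $T/\sigma$ is the right side of \eqref{Sig} with $\Phi'$ in place of $\rho$, and the total mass is now $(N+1)/2$ instead of $N_0$. Since $N>3$, we get $\int(\Phi'-\rho)=(N+1)/2-N_0<3/5$.

The equation $\cL q=0$ is equivalent to $\sigma T'=T^2-\Delta$. Fix $x\in(x_-,x_+)$ and put $\theta(\eta)=-\im T(x+\ii\eta)$. Then $\theta>0$, as in \eqref{K}, and $\theta(0)=\pi\sigma(x)\Phi'(x)$. Minimizing over $\re T$ shows that $\re(T^2/\sigma)\ge-\theta^2/\re\sigma$, and $\re\sigma(x+\ii\eta)=\sigma(x)+\eta^2$. By \eqref{Ds}, $\re(\Delta/\sigma)(x+\ii\eta)\le\Delta(x)/\sigma(x)$. Therefore
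$$\theta'=-\re T'\le\{\theta^2+\Delta(x)\}/\sigma(x).$$
If $\theta(0)^2<-\Delta(x)$, this inequality would force $\theta$ to reach zero. Hence $\Phi'(x)\ge\rho(x)$. \hfill$\Box$

\medskip
Lemma A.1 implies that $\int\rho\asymp n$ and that
\begin{equation}\label{count}
\begin{gathered}
j-\tfrac85+\min\{B,1\}\le\Psi(x_j)\le j,\qquad|\#\{l:x_l>y\}-M_+(y)|\le2,\\
n-j-\tfrac35+\min\{A,1\}\le M_+(x_j)\le n+1-j.
\end{gathered}
\end{equation}
From \eqref{Sig} we also obtain
\begin{equation}\label{force}
\frac{\tau(x)}{2\sigma(x)}+\int\frac{\rho(y)\,dy}{x-y}=-\frac{\sqrt{\Delta(x)}+O(1)}{\sigma(x)}\qquad(x_+<x<1).
\end{equation}

\medskip
{\bf Lemma A.2.} {\it Put $W=x_+-x_-$, $\sigma_*=(1-x_-)(1+x_+)$ and $\gamma_+=\{(1-x_+)/(1-x_-)\}^{1/2}$. Let $\kappa(x)$ be the distance from $x$ to the complement of $(x_-,x_+)$.

(a) $1-x_-\asymp(n+A)/N$, $\ W\asymp w$, $\ \sigma_*\asymp Nw^2/n$ and $\gamma_+\asymp|A-1|/(n+A)\lesssim\gamma$.

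(b) For $x=x_+-W\xi$ with $0<\xi\le1/2$,
$$\sigma(x)\asymp\sigma_*(\gamma_+^2+\xi),\qquad W\rho(x)\asymp\frac{n\xi^{1/2}}{\gamma_+^2+\xi},\qquad M_+(x)\asymp\frac{n\xi^{3/2}}{\gamma_+^2+\xi},$$
and the last relation holds for $\xi\le1$. On $(x_-,x_+)$ we have $\kappa\rho\asymp M$, $\kappa\lesssim wr(M)$ and $x_+-x\lesssim wr(M_+(x))$.

(c) If $A<1$, then $w\asymp n/N$, and $1-x\lesssim w/n^2$ whenever $x\ge x_-$ and $M_+(x)\le3$.

(d) Let $0<s\le n\gamma_+$ and $d=W\gamma_+^{4/3}(s/n)^{2/3}$. Then $M_+(x_+-td)\lesssim st^{3/2}$ for $t>0$, and $x_+-x\lesssim d$ if $x\ge x_-$ and $M_+(x)\le s$. If $0<td\le W\gamma_+^2/2$, then at $x_++td$ we have $\sigma\ge td$ and $\sqrt\Delta/\sigma\asymp\sqrt t\,s/d$.}

{\bf Proof.} By \eqref{Sig}, $2N_0-|A-1|-|B-1|=2\int\rho\asymp n$. Hence
$$(1-x_-)+(1-x_+)=\frac{\Delta'(1)}{N_0^2}=\frac{4N_0^2-(B-1)^2+(A-1)^2}{2N_0^2}\asymp\frac{n+A}N.$$
Also $\Delta(1)=(A-1)^2$ gives $\gamma_+=|A-1|/\{N_0(1-x_-)\}$.

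For $\xi\le1/2$ we have $1-x\asymp(1-x_-)(\gamma_+^2+\xi)$ and $1+x\asymp1+x_+$. This proves the formula for $\sigma$, and the formula for $W\rho$ with $NW^2/\sigma_*$ in place of $n$. Integration over both halves of $[x_-,x_+]$ shows that $NW^2/\sigma_*\asymp n$, and that each half has $\rho$-mass $\asymp n$. This gives (a) and (b).

Part (c) follows because $\gamma_+\lesssim1/n$ if $A<1$. The first two claims of (d) follow from (b). For the last claim, note that $1-x_+\ge W\gamma_+^2$ and $1+x_+\ge W$. So at $x_++td$ we have $\sigma\asymp\sigma_*\gamma_+^2$ and $\Delta\asymp N^2Wtd$. \hfill$\Box$

\medskip
{\bf Lemma A.3.} {\it For every configuration $-1<y_1<\dots<y_n<1$, the field $v$ in \eqref{id} has the following properties.

(a) It is smooth, $|v_i|\lesssim\sigma(y_j)^{-1/2}$, $v_j>0$ and $|\dv v|\lesssim n$.

(b) $\sigma(y_j)\rho(y_j)v_j\lesssim\log\{2+M(y_j)\}$.

(c) If $y_j\ge x_j$, then $\dv v\le C\log(2\min\{j,n/j\})$.}

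{\bf Proof.} Unless stated otherwise, $z=y_j+\ii\eta$ and $\kappa=\kappa(y_j)$.

{\it Step 1: the size of $v$.} The function $1/\{(z-y_i)K(z)\}$ is analytic near the closed ray, depends smoothly on the configuration, and is of order $|z|^{-2}$ at infinity. By \eqref{K}, $|K|\ge\sigma(y_j)/\eta+N\eta$. Thus $v$ is smooth and $|v_i|\lesssim\sigma(y_j)^{-1/2}$. Also $v_j=\int\im(1/K)\,d\eta/\eta>0$.

Since $\Phi'\ge\rho$, we further have $|\im K|\ge\sigma(y_j)/\eta+|\im\Sigma|$. If $x_-<y_j<x_+$, then $|\im\Sigma(z)|\ge|\Sigma(z)|/\sqrt2$, and therefore
\begin{equation}\label{Klow}
|K(z)|\gtrsim\sigma(y_j)\big\{1/\eta+\rho(y_j)(1+\eta/\kappa)^{1/2}\big\}.
\end{equation}
Splitting the integral for $v_j$ at $\eta=1/\rho(y_j)$ and using $\kappa\rho\asymp M$ proves (b).

{\it Step 2: a formula for the divergence.} At fixed $z$ we have $\partial K/\partial y_i=\sigma(z)(z-y_i)^{-2}$. The moving endpoint of the ray contributes $-\im\{1/\sigma(y_j)\}=0$ to $\partial v_j/\partial y_j$. Hence $\dv v=\sum_iJ(y_i)-I$, where
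$$J(y)=\int_0^\infty\re\frac{\sigma(y)}{(z-y)^2K(z)}\,d\eta,\qquad I=\int_0^\infty\sum_i\re\frac{\sigma(y_i)\sigma(z)}{(z-y_i)^3K(z)^2}\,d\eta.$$
We need the following fact. If $h:\HH\to\HH$ is analytic, extends analytically to $y_j$ and vanishes there, then
\begin{equation}\label{herg}
\int_0^\infty\Big|\im\frac{h(z)}{\ii\eta}\Big|\frac{d\eta}\eta\le\frac\pi2h'(y_j).
\end{equation}
Indeed, the Nevanlinna representation gives $h(z)/(z-y_j)=\alpha+\int\{(t-y_j)(t-z)\}^{-1}d\vartheta(t)$, with $\alpha\ge0$, $\vartheta\ge0$ and $\alpha+\int(t-y_j)^{-2}d\vartheta=h'(y_j)$. Integration in $\eta$ yields \eqref{herg}. The choice $h=1/K$ shows that $|J(y_j)|\le\pi/2$.

{\it Step 3: $|I|\lesssim1$.} Put $\zeta(y)=\ii\eta/(z-y)$, $\zeta_i=\zeta(y_i)$, $\psi=1/\{\ii\eta S(z)\}$ and
$$\tilde\zeta_i=\frac{\sigma(y_i)}{\sigma(z)}\zeta_i=\zeta_i-\frac{1+y_i}2\zeta(1)-\frac{1-y_i}2\zeta(-1).$$
Then $I=\int\sum_i\im(\psi^2\zeta_i^2\tilde\zeta_i)\,d\eta/\eta$. Let $\Theta(\eta)=\sum_i\eta^2/(\eta+|y_i-y_j|)^2\ge1$. Since $\re\zeta=|\zeta|^2$, we have $1/|\psi|\ge\sum|\zeta_i|^2\ge\Theta$. A direct computation gives $\sum|\zeta_i||\im\zeta_i|\le\sqrt2\,\eta\Theta'$. Repeated use of $|\im(z_1z_2)|\le|z_1||\im z_2|+|z_2||\im z_1|$ now shows that
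$$\sum_i|\im(\psi^2\zeta_i^2\tilde\zeta_i)|\lesssim|\im\psi|+\frac{\eta\Theta'}{\Theta^2}+|\im\zeta(1)|+|\im\zeta(-1)|.$$
Each term on the right has integral at most $\pi/2$ against $d\eta/\eta$. For the first term this is \eqref{herg} with $h=1/S$.

{\it Step 4: the sign and size of $J$.} The function $1/K$ maps $\HH$ to itself, is real and analytic on $\mathbb R\setminus[-1,1]$, and behaves like $-1/(Nz)$ at infinity. Thus $1/K=\int(t-z)^{-1}d\vartheta(t)$ for a positive measure $\vartheta$ on $[-1,1]$ of mass $1/N$, with no atom at $y_j$. Rotating the ray onto the real half-line that avoids $y$ gives
$$J(y)=\pi\int_{t>y_j}\frac{\sigma(y)\,d\vartheta(t)}{(t-y)^2}\quad(y<y_j),\qquad J(y)=-\pi\int_{t<y_j}\frac{\sigma(y)\,d\vartheta(t)}{(t-y)^2}\quad(y>y_j).$$
Let $y_j<y<1$. We claim that there is $z_0\in\HH$ such that, for all $t\in[-1,y_j]$ and $y'\in[y_j,y]$,
$$\frac{\sigma(y)}{(y-t)^2}\le2\,\frac{\im z_0}{|z_0-t|^2}\cdot\frac{\sigma(y')\im z_0}{|z_0-y'|^2}.$$
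Under the map $\varphi(x)=(x-y_j)/(1-y_jx)$ both sides are divided by $\varphi'(t)$. So we may assume $y_j=0$, and then $z_0=\ii y$ works. Integrating in $d\vartheta(t)\,d\nu(y')$ and using $\im(1/K)\,|\im K|\le1$ at $z_0$, we obtain
\begin{equation}\label{J}
0\le-J(y)\le\frac{2\pi}{\nu([y_j,y])}\quad(y>y_j),\qquad0\le J(y)\le\frac{2\pi}{\nu([y,y_j])}\quad(y<y_j),
\end{equation}
the second by reflection. In particular $|J|\le2\pi$, which completes (a). Moreover
$$\sum_iJ(y_i)\le\frac\pi2+\sum_{l=2}^j\frac{2\pi}l\lesssim\log2j.$$

{\it Step 5: the bound by $\log(2n/j)$.} The argument of $K$ tends to $-\pi/2$ at both ends of the ray, so $\int\re(K'/K)\,d\eta=0$. By \eqref{K} this means that
$$\int J\,d\nu=-N\int_0^\infty\re\frac1K\,d\eta=-\frac{\pi N}2\int\mathrm{sign}(t-y_j)\,d\vartheta(t)=O(1).$$
With Lemma A.1(c) and $|J|\le2\pi$ we get $\sum_iJ(y_i)=-\int J\rho\,dy+O(1)$. We split this integral into three parts.

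The range $y<y_j-\kappa$ contributes a nonpositive amount to $-\int J\rho$, by \eqref{J}.

For $|y-y_j|<\kappa$ we have $(\sigma\rho)(y)=(\sigma\rho)(y_j)\{1+O(|y-y_j|/\kappa)\}$, and hence
$$\Big|\int_{|y-y_j|<\kappa}\frac{(\sigma\rho)(y)\,dy}{(z-y)^2}\Big|\lesssim(\sigma\rho)(y_j)\Big\{\frac\kappa{\kappa^2+\eta^2}+\frac1\kappa\log\Big(1+\frac{\kappa^2}{\eta^2}\Big)\Big\}.$$
By \eqref{Klow}, this range contributes $O(1)$.

The range $y>y_j+\kappa$ carries $\rho$-mass only if $y_j<(x_-+x_+)/2$. In that case $\Psi(y_j+\kappa)-\Psi(y_j)\gtrsim\Psi(y_j)$ by Lemma A.2(b). Since $\nu([y_j,y])\ge1+\Psi(y)-\Psi(y_j)$, the contribution is at most $C+2\pi\log\{n/(1+\Psi(y_j))\}$ by \eqref{J}. If $y_j\ge x_j$, then $1+\Psi(y_j)\gtrsim j$ by \eqref{count}. This proves (c). \hfill$\Box$

\medskip
The next lemma adapts the usual one-particle estimate for the largest eigenvalue [see Ben Arous, Dembo and Guionnet (2001)].

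\medskip
{\bf Lemma A.4.} {\it There is a constant $C_1$ with the following property. Let $1\le k\le n$, $m\ge\max\{k,\mu\}$, $|x_*|<1$ and $0<d\le\sigma(x_*)/2$. Put
$$F(x)=\frac{\tau(x)}{2\sigma(x)}+\sum_{i\le n-k}\frac1{x-y_i}.$$
If $y_1,\dots,y_{n-k}<x_*$ and $F(x_*)\le-C_1m/d$, then $P(y_n>x_*+7d\mid y_1,\dots,y_{n-k})\le e^{-L}$.}

{\bf Proof.} Label the $k$ largest points in random order, and condition also on $k-1$ of them, say $y_l'$. Describe the remaining point $x$ by $s=(\artanh x-\artanh x_*)\sigma(x_*)/d$. For $s\ge0$, the density of $s$ is proportional to $f_1f_2$, where $f_1=\exp(\beta\int_{x_*}^xF)$ and $f_2=\prod|x-y_l'|^\beta$.

Since $\sigma F$ is decreasing, $(\log f_1)'(s)\le-C_1\beta m$. Also $de^{-s}\le dx/ds\le de^s$. With $\Pi=\prod\max\{d,|x_*-y_l'|\}^\beta$ it follows that $f_2(s)\le e^{\beta ms}\Pi$, and Jensen's inequality gives $\int_0^1f_2\,ds\ge e^{-C\beta m}\Pi$. For $s\ge2$ and large $C_1$, the normalized density is therefore at most
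$$\exp\{\beta m(C+s-C_1(s-1))\}\le e^{-\beta ms}.$$
Finally, $x>x_*+7d$ implies $s>2$. A union bound over the $k$ points gives a probability of at most $ke^{-\beta m}/(\beta m)\le\min\{n,1/\beta\}e^{-\beta\mu}\le e^{-L}$. \hfill$\Box$

\medskip
{\bf Lemma A.5.} {\it With probability at least $1-e^{-L}$, $\ (\sqrt{1-y_n}-\sqrt{1-x_n})^2\lesssim(n+L)/(\beta N)$.}

{\bf Proof.} Every term in \eqref{H} is convex. By \eqref{res}, all $D_i$ vanish at the roots, so $H$ attains its minimum $H_0$ there; this is Stieltjes' electrostatic description. The excess of $\log\cosh u_n$ over its tangent at $\artanh x_n$ is the relative entropy between the Bernoulli laws with parameters $(1+x_n)/2$ and $(1+y_n)/2$. It dominates their squared Hellinger distance, so
$$H-H_0\ge\tfrac12(N-1)(\sqrt{1-y_n}-\sqrt{1-x_n})^2.$$
Convexity and a dilation by the factor $2$ about the minimum give $E[e^{\beta(H-H_0)/4}]\le2^n$. Markov's inequality completes the proof. \hfill$\Box$

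\medskip
The last lemma is the symmetric perturbation argument known from proofs of the Mermin--Wagner theorem [see Pfister (1981)].

\medskip
{\bf Lemma A.6.} {\it Let $\phi$ have compact support in $(-1,1)$ and Lipschitz constant at most $1/2$. Let $\cA_\pm$ be the images of a Borel set $\cA$ of configurations under $y_i\mapsto y_i\pm\phi(y_i)$. Then $P(\cA_+)+P(\cA_-)\ge2\exp(-\sup_\cA\cQ)P(\cA)$, where
$$\cQ=\beta\sum_{i<l}\Big(\frac{\phi(y_i)-\phi(y_l)}{y_i-y_l}\Big)^2+\beta\sum_i\phi(y_i)^2\Big(\frac A{(1-y_i)^2}+\frac B{(1+y_i)^2}\Big)+\sum_i\phi'(y_i)^2.$$}

{\bf Proof.} Write $P(\cA_\pm)$ as integrals over $\cA$. Each linear factor of the density and of the Jacobian is multiplied by some $1\pm s$ with $|s|\le1/2$. Since $\log(1-s^2)\ge-2s^2$, $a<\beta A$ and $b<\beta B$, the geometric mean of the two integrands is at least $e^{-\cQ}$ times the density. \hfill$\Box$

\bigskip
{\large References}

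K. Aomoto (1987). Jacobi polynomials associated with Selberg integrals. SIAM J. Math. Anal. 18, 545--549.

G. Ben Arous, A. Dembo and A. Guionnet (2001). Aging of spherical spin glasses. Probab. Theory Related Fields 120, 1--67.

P. Bourgade, L. Erd\H os and H.-T. Yau (2014). Edge universality of beta ensembles. Comm. Math. Phys. 332, 261--353.

P. Bourgade, K. Mody and M. Pain (2022). Optimal local law and central limit theorem for $\beta$-ensembles. Comm. Math. Phys. 390, 1017--1079.

J. Bremer and H. Yang (2018). Fast algorithms for Jacobi expansions via nonoscillatory phase functions. arXiv:1803.03889.

S. Chatterjee (2007). Stein's method for concentration inequalities. Probab. Theory Related Fields 138, 305--321.

T. Claeys, B. Fahs, G. Lambert and C. Webb (2021). How much can the eigenvalues of a random Hermitian matrix fluctuate? Duke Math. J. 170, 2085--2235.

D. Dai and C. Lu (2025). On the eigenvalue rigidity of the Jacobi unitary ensemble. arXiv:2511.18967.

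H. Dette and L. A. Imhof (2007). Uniform approximation of eigenvalues in Laguerre and Hermite $\beta$-ensembles by roots of orthogonal polynomials. Trans. Amer. Math. Soc. 359, 4999--5018.

H. Dette and J. Nagel (2009). Some asymptotic properties of the spectrum of the Jacobi ensemble. SIAM J. Math. Anal. 41, 1491--1507.

C. Dworaczek Guera, G. Lambert and L. Peilen (2026). Mesoscopic transition for $\beta$-ensembles at intermediary temperature. arXiv:2609.25301.

K. Hermann and M. Voit (2021). Limit theorems for Jacobi ensembles with large parameters. Tunisian J. Math. 3, 843--860.

D. Holcomb and G. R. Moreno Flores (2012). Edge scaling of the $\beta$-Jacobi ensemble. J. Stat. Phys. 149, 1136--1160.

Y. Huang and A. W. Harrow (2022). Improved concentration of Laguerre and Jacobi ensembles. arXiv:2211.11203.

K. Johansson (1998). On fluctuations of eigenvalues of random Hermitian matrices. Duke Math. J. 91, 151--204.

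R. Killip and I. Nenciu (2004). Matrix models for circular ensembles. Int. Math. Res. Not. 50, 2665--2701.

R. J. Muirhead (1982). Aspects of Multivariate Statistical Theory. Wiley, New York.

J. Nagel (2014). Nonstandard limit theorems and large deviations for the Jacobi beta ensemble. Random Matrices Theory Appl. 3; arXiv:1308.3097.

C.-E. Pfister (1981). On the symmetry of the Gibbs states in two dimensional lattice systems. Comm. Math. Phys. 79, 181--188.

G. Szeg\"o (1975). Orthogonal Polynomials. 4th ed. Amer. Math. Soc., Providence, RI.

\end{document}
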